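\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Symbolic powers and singularities]{Symbolic powers of ideals defining Du Bois, rational and F-pure singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
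Let $I$ be an ideal of big height $h$ in a regular ring $R$, and let $d=\dim R/I$. Grifo and Huneke proved Harbourne's containment $I^{(h(n-1)+1)}\subseteq I^n$ when $R/I$ is F-pure or of dense F-pure type. In characteristic zero, we prove it whenever $R/I$ is Du Bois, and we replace $h$ by $\min\{h,d+1\}$. For F-pure algebras over a perfect field we show that $I^{((d+1)n)}\subseteq I^n$, whatever the height of $I$. We also extend the tighter Grifo--Huneke containment from log terminal to rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a radical ideal in a regular ring $R$, and let $h$ be its big height, that is, the largest height of a minimal prime of $I$. By theorems of Ein--Lazarsfeld--Smith \cite{ELS}, Hochster--Huneke \cite{HH}, Ma--Schwede \cite{MS} and Murayama \cite{Mur}, we have $I^{(hn)}\subseteq I^n$ for all $n$. Harbourne conjectured the sharper containment
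\begin{equation}\label{harbourne}
I^{(h(n-1)+1)}\subseteq I^n
\end{equation}
for homogeneous ideals; see \cite{HaHu}. It can fail already for $h=n=2$ \cite{DST}. Bisui, H\`a and Mahato \cite{BHM} have recently shown that it always holds once $n$ exceeds a bound depending on $I$.

To obtain \eqref{harbourne} for every $n$, one can restrict the singularities of $R/I$. Grifo and Huneke \cite{GH} proved it when $R/I$ is F-pure, and showed that $h$ can be lowered to $h-1$ when $R/I$ is strongly F-regular and $h\geqslant2$. Grifo, Ma and Schwede \cite{GMS} obtained the same exponents for ideals of finite projective dimension in F-finite Gorenstein rings. In characteristic zero, the results of \cite{GH} apply to quotients of dense F-pure type and to log terminal quotients, respectively. They reach log canonical quotients only if one assumes the weak ordinarity conjecture.

Our first result weakens the hypothesis of the Grifo--Huneke theorem in characteristic zero and strengthens its conclusion.

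\begin{theorem}[Theorems \ref{DB} and \ref{dimension}]\label{mainA}
Let $R$ be a regular ring essentially of finite type over a field of characteristic $0$. Let $I$ be an ideal of big height $h$ such that $R/I$ is Du Bois, and set $c=\min\{h,\ \dim R/I+1\}$. Then
$$I^{(c(n-1)+1)}\subseteq I^n\qquad\text{for all } n\geqslant1.$$
\end{theorem}

Rings of dense F-pure type are Du Bois \cite{Sch09}, and so are log canonical singularities \cite{KK}. In particular, \eqref{harbourne} holds unconditionally in the log canonical case. The theorem also covers all ideals with a squarefree initial ideal, as well as rings that are not of dense F-pure type (Examples \ref{initial} and \ref{surfaces}).

The dimension gives a bound in positive characteristic too. It improves the exponent of \cite{GH} when the height is large compared with the dimension.

\begin{theorem}[Theorem \ref{dimension}]\label{mainB}
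Let $R$ be a regular ring, finitely generated over a perfect field of characteristic $p>0$, and suppose that $R/I$ is F-pure of dimension $d$. Then $I^{((d+1)n)}\subseteq I^n$ for all $n\geqslant1$. If $p\geqslant(d+1)n$, then $I^{((d+1)(n-1)+1)}\subseteq I^n$.
\end{theorem}

For every $n$, the exponent $h(n-1)+1$ is the best one depending only on $h$, and $(d+1)(n-1)+1$ is the best one depending only on $d$. For $n=2$, Theorem \ref{mainA} is sharp for every pair $(h,d)$; see Example \ref{sharp}. The closest earlier result that we know concerns squarefree monomial ideals. H\`a and Trung \cite{HT} bounded their resurgence by the largest degree of a minimal generator, which is at most $d+1$; see also \cite{DFMS}.

Finally, the second theorem of \cite{GH} needs only rational singularities.

\begin{theorem}[Theorem \ref{rational}]\label{mainC}
Let $R$ be a regular ring essentially of finite type over a field of characteristic $0$. If $I$ has big height $h\geqslant2$ and $R/I$ has rational singularities, then $I^{((h-1)(n-1)+1)}\subseteq I^n$ for all $n\geqslant1$.
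\end{theorem}

For the bounds in terms of $h$, we split off one factor of $I$ at a time, as in \cite{GH}, and control the other factor by a multiplier ideal, as in \cite{ELS}. A duality argument takes the place of Fedder's criterion. For the bounds in terms of $d$, we pass to the $n$-fold product of $\Spec R/I$, where membership in $I^n$ follows from the vanishing of a class in a complex built from Koszul complexes. We kill this class by an argument of Brian\c{c}on--Skoda type. The idea of combining an exact Koszul complex on a blowup with a splitting comes from Lipman--Teissier \cite{LT} and Ma--McDonald--R.G.--Schwede \cite{MMRS}. The sharp exponent uses an algebraic form of the integrals over simplices that occur in Kergin interpolation \cite{Ker,Mic}.

\section{Preliminaries}

For a radical ideal $I$ in a regular ring $R$, we have
$$I^{(m)}=\{f\in R \mid \ord_P(f)\geqslant m \text{ for every minimal prime } P \text{ of } I\},$$
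where $\ord_P$ is the $P$-adic order on $R_P$. In particular, $I^{(m)}=R$ for $m\leqslant0$. Symbolic powers commute with localization, which increases neither the big height nor $\dim R/I$. A differential operator of order $j$ maps $I^{(m)}$ into $I^{(m-j)}$. The zero ideal satisfies all our containments, so we assume that $I\neq0$.

Suppose that $R$ is a regular domain essentially of finite type over a field of characteristic $0$. Let $\pi\colon Y\to\Spec R$ be proper and birational with $Y$ regular, and let $K_\pi$ be the relative canonical divisor. Then $\RG(Y,\OO_Y)=R=H^0(Y,\OO_Y(K_\pi))$. For a divisor $G$ on $Y$, Grothendieck duality gives an isomorphism
\begin{equation}\label{duality}
\RHom_R\big(\RG(Y,\OO_Y(-G)),R\big)\cong\RG(Y,\OO_Y(K_\pi+G)),
\end{equation}
which is the identity at the generic point. If the valuation $\ord_P$ corresponds to a prime divisor on $Y$, then that divisor has coefficient $\operatorname{ht}P-1$ in $K_\pi$.

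Let $\pi$ be a log resolution of $0\neq f\in R$, and let $G=(\dv_Y f)_{\rm red}$. For small $\varepsilon>0$, we have $\lfloor(1-\varepsilon)\dv_Yf\rfloor=\dv_Yf-G$. The definition of the multiplier ideal and the local vanishing theorem \cite[Theorem 9.4.1]{Laz} therefore give
\begin{equation}\label{vanishing}
\RG(Y,\OO_Y(K_\pi+G))=H^0(Y,\OO_Y(K_\pi+G))=f^{-1}\JJ(f^{1-\varepsilon}).
\end{equation}

A reduced ring $A$ essentially of finite type over a field of characteristic $0$ is \emph{Du Bois} if the natural map $A\to\underline{\Omega}^0_A$ is a quasi-isomorphism. Rational singularities are Du Bois \cite{Kov99}, and a product of Du Bois schemes is Du Bois \cite[Theorem 3.9]{Doh}. The following criterion shows in particular that the condition is open and does not depend on the ground field.

\begin{theorem}[Schwede \cite{Sch07}]\label{criterion}
Let $R$ be as above and $I$ a radical ideal. Let $Y\to\Spec R$ be a log resolution of $I$ that is an isomorphism outside $V(I)$, and let $E$ be the reduced preimage of $V(I)$. Then $R/I$ is Du Bois if and only if $R/I\to\RG(E,\OO_E)$ is a quasi-isomorphism.
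\end{theorem}

\begin{theorem}[Kov\'acs \cite{Kov00}, Bhatt {\cite[Theorem 2.12]{Bha}}]\label{splinter}
Let $A$ be essentially of finite type over a field of characteristic $0$, with rational singularities. For every proper surjective map $Z\to\Spec A$, the map $A\to\RG(Z,\OO_Z)$ has a left inverse in the derived category of $A$.
\end{theorem}

In Section \ref{secdim} we use the cdh topology and the finer $\mathrm h$ topology. The only cdh covers that we need are Zariski covers, the maps $U_{\rm red}\to U$, and the maps $\mathrm{Bl}_ZU\sqcup Z\to U$ for closed subschemes $Z\subseteq U$.

\begin{theorem}\label{topologies}
Let $T$ be a reduced algebra of finite type over a field, and $W=\Spec T$.
\begin{enumerate}[\rm (1)]
\item {\rm(\cite[\S12]{SV})} For every cdh sheaf $\mathcal F$ of abelian groups, $H^i_{\rm cdh}(W,\mathcal F)=0$ for $i>\dim T$.
\item {\rm(\cite{Lee,HJ})} In characteristic $0$, $\RG_{\rm h}(W,\OO)=\underline{\Omega}^0_T$.
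\item {\rm(Gabber, \cite[Theorem D]{BST})} In characteristic $p$, $\RG_{\rm h}(W,\OO)=T_{\rm perf}=\bigcup_eT^{1/p^e}$.
\end{enumerate}
\end{theorem}

Recall that a ring $T$ of characteristic $p$ is \emph{F-pure} if its Frobenius map is pure. In that case $T\to T_{\rm perf}$ is pure as well.

\section{Ideals defining Du Bois rings}

The following lemma plays the role that Fedder's criterion has in \cite{GH}.

\begin{lemma}\label{dual}
Let $R$ be a regular domain with fraction field $L$, let $I\neq0$ be an ideal, and let $M\neq0$ be an $R$-submodule of $L$. Suppose that there is a morphism $\theta\colon\RHom_R(I,R)\to M$ in the derived category such that $\theta\otimes_RL$ is the identity of $L$. Then $1\in IM$.
\end{lemma}

\begin{proof}
Since $R$ is regular, $I$ is a perfect complex. Hence there is an isomorphism
$$I\otimes^{\mathbf L}_RM\cong\RHom_R(\RHom_R(I,R),M),$$
compatible with localization. Taking $H^0$, we see that $\theta$ corresponds to an element $\sum a_i\otimes b_i$ of $I\otimes_RM$. Then $\theta\otimes_RL$ is multiplication by $\sum a_ib_i$, so this sum equals $1$.
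\end{proof}

\begin{theorem}\label{DB}
Let $R$ be a regular ring essentially of finite type over a field of characteristic $0$, and let $I$ be an ideal of big height $h$ such that $R/I$ is Du Bois. Then $I^{(m)}\subseteq I\,I^{(m-h)}$ for all $m\geqslant1$. Consequently, $I^{(h(n-1)+1)}\subseteq I^n$ for all $n\geqslant1$.
\end{theorem}

\begin{proof}
We may assume that $R$ is local. We first show that
\begin{equation}\label{key}
f\in I\cdot\JJ(f^{1-\varepsilon})\qquad\text{for every nonzero } f\in I.
\end{equation}
Choose $\pi_0\colon Y_0\to\Spec R$ and $E$ as in Theorem \ref{criterion}. Since $R/I$ is Du Bois, the sequence $0\to\OO_{Y_0}(-E)\to\OO_{Y_0}\to\OO_E\to0$ shows that $\RG(Y_0,\OO_{Y_0}(-E))=I$. By \eqref{duality},
$$\RHom_R(I,R)\cong\RG(Y_0,\OO_{Y_0}(K_{\pi_0}+E)).$$

Choose $\mu\colon Y\to Y_0$ such that $\pi=\pi_0\mu$ is a log resolution of $f$, and such that $\ord_P$ corresponds to a divisor on $Y$ for each minimal prime $P$ of $I$. Let $G=(\dv_Yf)_{\rm red}$. Since $f\in I$, the support of $G$ contains $\mu^{-1}(E)$. Forms with logarithmic poles pull back to forms with logarithmic poles, so $\mu^*(K_{\pi_0}+E)\leqslant K_\pi+G$. Pulling back and using \eqref{vanishing}, we obtain a morphism
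$$\RHom_R(I,R)\longrightarrow\RG(Y,\OO_Y(K_\pi+G))=f^{-1}\JJ(f^{1-\varepsilon})$$
which is the identity at the generic point. Lemma \ref{dual} now gives \eqref{key}.

If $P$ is a minimal prime of $I$, the divisor of $\ord_P$ has coefficient $\operatorname{ht}P\leqslant h$ in $K_\pi+G$. Thus every element of $f^{-1}\JJ(f^{1-\varepsilon})$ has order at least $-h$ at $P$. For $f\in I^{(m)}$, this gives $\JJ(f^{1-\varepsilon})\subseteq I^{(m-h)}$, and the first assertion follows from \eqref{key}. Applying it $n-1$ times gives the second.
\end{proof}

\begin{remark}
Suppose that $R$ is local, $R/I$ is Du Bois, and $f$ is a minimal generator of $I$. Then \eqref{key} forces $\JJ(f^{1-\varepsilon})=R$, so the pair $(\Spec R,\dv f)$ is log canonical.
\end{remark}

\begin{example}[Squarefree initial ideals]\label{initial}
Let $R$ be a polynomial ring over a field of characteristic $0$, and suppose that $I$ has a squarefree initial ideal. The Gr\"obner degeneration is a positively graded ring $B$ with a homogeneous nonzerodivisor $u$ such that $B/uB=R/\operatorname{in}(I)$ and $B_u\cong(R/I)[u,u^{-1}]$. The ring $B/uB$ has dense F-pure type, so it is Du Bois. By \cite{KS}, $B$ is Du Bois along $V(u)$, and hence everywhere because of the grading. Thus $R/I$ is Du Bois, and Theorem \ref{mainA} applies. This includes all binomial edge ideals and the defining ideals of algebras with straightening laws.
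\end{example}

\section{Ideals defining rings with rational singularities}

For rational singularities, a smaller divisor can be used in the argument above.

\begin{theorem}\label{rational}
Let $R$ be a regular ring essentially of finite type over a field of characteristic $0$, and let $I$ be an ideal of big height $h\geqslant2$ such that $R/I$ has rational singularities. Then $I^{(m)}\subseteq I\,I^{(m-h+1)}$ for all $m\geqslant1$. Consequently, $I^{((h-1)(n-1)+1)}\subseteq I^n$ for all $n\geqslant1$.
\end{theorem}

\begin{proof}
It suffices to prove the first assertion locally, and then $I$ is prime. If $I$ has height one, it is principal and $I^{(m)}=I\,I^{(m-1)}$. So we may assume that $R$ is local and that $I$ is a prime of height $h\geqslant2$.

Let $0\neq f\in I^{(m)}$, and let $g$ be a prime factor of $f$ that lies in $I$. Choose a log resolution $\pi\colon Y\to\Spec R$ of $g$ on which $\ord_I$ corresponds to a divisor. Let $G$ be the strict transform of $V(g)$. Grauert--Riemenschneider vanishing for $Y\to\Spec R$ and $G\to V(g)$, applied to the sequence $0\to\omega_Y\to\omega_Y(G)\to\omega_G\to0$, shows that
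$$\RG(Y,\OO_Y(K_\pi+G))=H^0(Y,\OO_Y(K_\pi+G))=:M.$$

Let $Z$ be the preimage of $V(I)$ in $G$. It maps onto $V(I)$, because $g\in I$. By Theorem \ref{splinter}, the quotient map $R\to R/I$ factors as
$$R=\RG(Y,\OO_Y)\longrightarrow\RG(G,\OO_G)\longrightarrow\RG(Z,\OO_Z)\longrightarrow R/I.$$
Therefore $\RG(Y,\OO_Y(-G))\to R$ factors through $I$. Dualizing by \eqref{duality}, we get a morphism $\RHom_R(I,R)\to M$ which is the identity at the generic point. By Lemma \ref{dual}, $f\in I\cdot fM$.

Since $G\leqslant\dv_Yf$, we have $fM\subseteq R$. Since $h\geqslant2$, the divisor of $\ord_I$ is different from $G$, so its coefficient in $K_\pi+G$ is $h-1$. Hence $fM\subseteq I^{(m-h+1)}$.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{rational}, if $h=2$ then $I^{(n)}=I^n$ for all $n$.
\end{corollary}

\begin{example}[Symmetric matrices]
Theorem \ref{rational} is also sharp for $h=3$. Let $n\geqslant2$, and let $I$ be the ideal of $n\times n$ minors of a generic symmetric matrix $X$ of size $n+1$. It has height $3$ and defines a ring with rational singularities. Since $\det X\in I^{(2)}$, we have $(\det X)^{n-1}\in I^{(2(n-1))}$. This element has degree $n^2-1$, so it is not in $I^n$.
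\end{example}

\section{Bounds in terms of the dimension}\label{secdim}

In this section we treat all characteristics together.

\begin{theorem}\label{dimension}
Let $I$ be an ideal in a regular ring $R$, and let $d=\dim R/I$. Assume that either
\begin{enumerate}[\rm (a)]
\item $R$ is essentially of finite type over a field of characteristic $0$, and $R/I$ is Du Bois; or
\item $R$ is of finite type over a perfect field of characteristic $p>0$, and $R/I$ is F-pure.
\end{enumerate}
Then $I^{((d+1)n)}\subseteq I^n$ for all $n\geqslant1$. In case {\rm(a)}, and in case {\rm(b)} when $p\geqslant(d+1)n$, we have
$$I^{((d+1)(n-1)+1)}\subseteq I^n.$$
\end{theorem}

We begin by reducing to a polynomial ring. In case (a), we may assume that $R$ is local. After adjoining to the ground field lifts of a transcendence basis of the residue field, $R$ becomes the local ring at a closed point of an algebra of finite type. On a small affine neighborhood of that point, the hypotheses persist and the quotient has the same dimension. So in both cases we may assume that $R$ is smooth over a perfect field $k$.

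Write $R=Q/\mathfrak a$ with $Q$ a polynomial ring over $k$, and let $\tilde I\subseteq Q$ be the preimage of $I$. It suffices to show that every $f\in I^{(m)}$ lifts to $\tilde I^{(m)}$. Choose a nonzerodivisor $u$ on $R/I$ with $uf\in I^m$. By smoothness, $Q/\mathfrak a^m\to R$ has a $k$-algebra section. Let $\tilde u,\tilde f\in Q$ lift the images of $u,f$ under this section. Then $\tilde u\tilde f\in\tilde I^m+\mathfrak a^m=\tilde I^m$, so $\tilde f\in\tilde I^{(m)}$.

From now on, $R=k[y_1,\dots,y_N]$ and $A=R/I$. Fix $n\geqslant2$, and set
$$t=(d+1)n,\qquad T=A^{\otimes_kn},\qquad S=T[y_1,\dots,y_N].$$
The ring $T$ is reduced of dimension $nd$. In case (a) it is Du Bois. In case (b) it is F-pure, since $k$ is perfect and we can take the tensor product of $n$ copies of a splitting $A^{1/p}\to A$. Let $x_i=(x_{i1},\dots,x_{iN})$ be the image of $y=(y_1,\dots,y_N)$ in the $i$-th factor of $T$, and let
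$$\zz_i=(y_1-x_{i1},\dots,y_N-x_{iN})\subseteq S.$$
Taylor expansion at $x_i$, using divided power derivatives, shows that
\begin{equation}\label{taylor}
I^{(m)}\subseteq\zz_i^m\qquad\text{for all } i \text{ and } m.
\end{equation}

For a nonempty subset $J\subseteq\{1,\dots,n\}$, let $K_J$ be the Koszul complex over $S$ with exterior generators $e_{ia}$, for $i\in J$ and $1\leqslant a\leqslant N$, and differential $\partial e_{ia}=y_a-x_{ia}$. Let $K'_J$ be its $T$-subalgebra generated by the differences $e_{ia}-e_{la}$. This is a Koszul complex over $T$ on a set of generators of
$$\Delta_J=(x_{ia}-x_{la}\mid i,l\in J,\ 1\leqslant a\leqslant N)\subseteq T.$$
We filter both complexes by setting, in exterior degree $q$,
$$F^bK_{J,q}=\Big(\sum_{i\in J}\zz_i\Big)^{b-q}K_{J,q},\qquad F^bK'_{J,q}=\Delta_J^{b-q}K'_{J,q}.$$
Here a nonpositive power of an ideal is the unit ideal.

Let $C$ be the total complex of the \v{C}ech complex formed by the inclusions,
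$$\bigoplus_{|J|=1}K_J\longrightarrow\bigoplus_{|J|=2}K_J\longrightarrow\cdots\longrightarrow K_{\{1,\dots,n\}},$$
with $K_{J,q}$ in cohomological degree $|J|-1-q$. Define $C'$, $F^bC$ and $F^bC'$ in the same way. An element $f\in S$ defines a cocycle $[f]\in C^0$, whose component is $f$ when $|J|=1$ and zero otherwise.

\begin{lemma}\label{filtered}
For every $b$, the map $F^bC'\to F^bC$ is a quasi-isomorphism, and $C'\cap F^bC=F^bC'$. In particular, $C'\to C$ and $C'/F^tC'\to C/F^tC$ are injective quasi-isomorphisms.
\end{lemma}

\begin{proof}
It suffices to treat each $K'_J\subseteq K_J$. Fix $i\in J$, put $w=y-x_i$, and let $B$ be the Koszul complex of $w$ over $T[w]$. Grade $B$ by giving $w_a$ and $e_{ia}$ degree one. Then $K_J=K'_J\otimes_TB$, and
$$F^bK_J=\bigoplus_{l\geqslant0}F^{b-l}K'_J\otimes_TB_l.$$
Now $B_0=T$, while $B_l$ is a split exact complex of $T$-modules for $l>0$.
\end{proof}

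\begin{lemma}\label{membership}
If $f\in R$ and $[f]$ is a coboundary in $C$, then $f\in I^n$.
\end{lemma}

\begin{proof}
Let $\tilde C$ be the total complex of $S\to C$, with $S$ in degree zero. By hypothesis, $f$ is in the image of $H^0(\tilde C)\to S$. Up to signs, $\tilde C$ is the tensor product over $S$ of the total complexes of $S\to K_{\{i\}}$, for $1\leqslant i\leqslant n$. After cancelling the isomorphism $S\to K_{\{i\},0}$, the $i$-th factor is homotopy equivalent to
$$\cdots\longrightarrow K_{\{i\},2}\longrightarrow K_{\{i\},1},$$
with the last term in degree zero and mapping to $S$ by $\partial$. Thus the image of $H^0(\tilde C)\to S$ is $\zz_1\cdots\zz_n$.

Choose a $k$-linear section $A\to R$ of the quotient map that sends $1$ to $1$, and extend it to an $R$-linear map $\psi\colon A\otimes_kR\to R$. Modulo $I$, this is the multiplication map $A\otimes_kR\to A$. Hence $\psi$ sends the kernel of the multiplication map into $I$. The ring $S$ is the $n$-fold tensor power of $A\otimes_kR$ over $R$, and $\zz_i$ is generated by that kernel in the $i$-th factor. So $\psi^{\otimes n}\colon S\to R$ maps $\zz_1\cdots\zz_n$ into $I^n$. It also fixes $f$.
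\end{proof}

The next lemma is the only step that uses the singularities of $A$. Note that an element of $(C')^0$ is a family $r=(r_J)$ with $r_J\in K'_{J,|J|-1}$.

\begin{lemma}\label{skoda}
Let $r\in(C')^0$ be a cocycle. Suppose that, for every $J$, the coefficients of $r_J$ lie in the integral closure of $\Delta_J^{t-|J|+1}$. Then $r$ is a coboundary in $C'$.
\end{lemma}

\begin{proof}
Let $\OO$ be the structure sheaf for the cdh topology on $W=\Spec T$. It is a sheaf of reduced rings. Define subcomplexes $\GG_J\subseteq K'_J\otimes_T\OO$ by
$$\GG_{J,q}=\Delta_J^{t-q}\,(K'_{J,q}\otimes_T\OO).$$
Together they form a subcomplex $\GG\subseteq C'\otimes_T\OO$.

We claim that $\GG_J$ is exact in exterior degrees $q<t$. This can be checked on $V(\Delta_J)$ and on the standard charts of the blowup of $\Delta_J$. On each of these, we can change the exterior generators to $\epsilon_1,\epsilon_2,\dots$ so that $\partial\epsilon_1=\delta$ generates $\Delta_J\OO$ and $\partial\epsilon_l=0$ for $l>1$. On $V(\Delta_J)$ we have $\delta=0$. A local section of $\GG_{J,q}$ has the form $\epsilon_1\wedge u+v$, where $u$ and $v$ do not involve $\epsilon_1$ and have coefficients in $\delta^{t-q}\OO$. If it is a cycle, then $\delta u=0$. The coefficients of $u$ are multiples of $\delta$, so they have square zero, and $u=0$. Locally $v=\delta v'$, where $v'$ has coefficients in $\delta^{t-q-1}\OO$, and then $v=\partial(\epsilon_1\wedge v')$. This proves the claim when $|J|\geqslant2$. When $|J|=1$, we have $\GG_J=0$.

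It follows that the cohomology sheaves of $\GG$ are concentrated in degrees at most
$$n-1-t=-nd-1.$$
Since $\dim W=nd$, Theorem \ref{topologies}(1) and the hypercohomology spectral sequence give $\mathbb H^0_{\rm cdh}(W,\GG)=0$.

If $g\in T$ is integral over an ideal $\mathfrak b$, then $g$ is a section of $\mathfrak b\OO$. Indeed, $\mathfrak b$ and $(\mathfrak b,g)$ generate the same ideal sheaf on the blowup of $(\mathfrak b,g)$, and both vanish on its center. Thus $r$ is a global cocycle of $\GG$, and its class dies in $\mathbb H^0_{\rm cdh}(W,C'\otimes_T\OO)$. It therefore dies in
$$\mathbb H^0_{\rm h}(W,C'\otimes_T\OO)=H^0\big(C'\otimes_T\RG_{\rm h}(W,\OO)\big),$$
where we use that $C'$ is a bounded complex of finite free $T$-modules. By Theorem \ref{topologies}, this group is $H^0(C')$ in case (a), and $H^0(C'\otimes_TT_{\rm perf})$ in case (b). In the latter case $H^0(C')$ injects into it, because $T\to T_{\rm perf}$ is pure.
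\end{proof}

These lemmas suffice for the exponent $t$. To lower it, we use that a function vanishing at the vertices of a small simplex is small to a higher order on the whole simplex.

\begin{lemma}\label{simplex}
Let $|J|=j\geqslant2$ and $g\in I^{(\nu)}$, where $\nu\geqslant1$. Fix $i_0\in J$, and write
$$g\Big(x_{i_0}+\sum_{i\in J\setminus\{i_0\}}s_i(x_i-x_{i_0})\Big)=\sum_\beta c_\beta s^\beta,\qquad c_\beta\in T.$$
Then $c_\beta\in\Delta_J^{|\beta|}$, and every $c_\beta$ is integral over $\Delta_J^{\lceil j\nu/(j-1)\rceil}$.
\end{lemma}

\begin{proof}
The first assertion follows from Taylor expansion at $x_{i_0}$. For the second, regard $P=\sum c_\beta s^\beta$ as a polynomial on the affine space $\sum_{i\in J}s_i=1$, where it equals $g(\sum_{i\in J}s_ix_i)$. By \eqref{taylor}, it vanishes to order at least $\nu$ at each of the $j$ coordinate points.

We apply the valuative criterion. Let $T\to V$ be a map to a discrete valuation ring with valuation $v$. We may assume that $P$ has nonzero image. Let $\gamma=\min_\beta v(c_\beta)$. Divide $P$ by an element of value $\gamma$ and pass to the residue field. The result is a nonzero polynomial, of degree $l$ say, that still vanishes to order at least $\nu$ at the coordinate points.

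Write it as a form of degree $l$ in the variables $s_i$, $i\in J$. Each monomial $s^\alpha$ of this form satisfies $l-\alpha_i\geqslant\nu$ for all $i\in J$. Adding these inequalities gives $(j-1)l\geqslant j\nu$. On the other hand, some $c_\beta$ with $|\beta|=l$ has value $\gamma$. Hence
$$\gamma\geqslant l\,v(\Delta_J)\geqslant\lceil j\nu/(j-1)\rceil\,v(\Delta_J).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
First let $f\in I^{(t)}$. Then $[f]\in F^tC$ by \eqref{taylor}, so $[f]$ is cohomologous to a cocycle in $F^tC'$ by Lemma \ref{filtered}. That cocycle is a coboundary by Lemma \ref{skoda}, and $f\in I^n$ by Lemma \ref{membership}.

Now suppose that $(t-1)!$ is invertible in $k$, and let $f\in I^{(m)}$ with $m=(d+1)(n-1)+1$. We will again represent $[f]$ by a cocycle satisfying the hypothesis of Lemma \ref{skoda}.

\smallskip
\emph{Step 1: integration.} Let $\Omega_J$ be the algebra of polynomial differential forms over $k$ on the affine space $\sum_{i\in J}s_i=1$. Let $\Omega_J^{<t}$ be the subcomplex spanned by the products of fewer than $t$ of the elements $s_i$ and $\dd s_i$. Integration over the standard simplex defines a linear map $\int_J\colon\Omega_J^{<t}\to k$. It vanishes on forms of degree less than $|J|-1$, and, after eliminating one variable, it is given on top forms by
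$$\int_Js^\beta\,\dd s=\pm\frac{\beta!}{(|\beta|+|J|-1)!}.$$
The sign is determined by the orientation. These maps are defined over $\mathbb Z[1/(t-1)!]$, so Stokes' formula holds for them over $k$.

Let $\Theta$ be the Thom--Sullivan algebra of the diagram $(K_J)$. Its elements are the families $\omega_J\in\Omega_J\otimes_kK_J$ such that, for $J\subseteq J'$, the restriction of $\omega_{J'}$ to the face $J$ equals the image of $\omega_J$ in $\Omega_J\otimes_kK_{J'}$. It is a graded commutative algebra with differential $D=\dd+\partial$, where $\dd s_i$ has degree $1$ and $e_{ia}$ has degree $-1$. Let $\overline\Theta$ be the complex defined in the same way from $\Omega_J^{<t}\otimes_k(K_J/F^tK_J)$. By Stokes' formula,
$$\textstyle\int\colon\overline\Theta\longrightarrow C/F^tC,\qquad(\omega_J)\longmapsto\big(\int_J\omega_J\big),$$
is a map of complexes.

\smallskip
\emph{Step 2: a new representative.} For $1\leqslant a\leqslant N$, define elements $\eta_a$ and $U_a=y_a-D\eta_a$ of $\Theta$ by
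$$(\eta_a)_J=\sum_{i\in J}s_ie_{ia},\qquad(U_a)_J=\sum_{i\in J}s_ix_{ia}-\sum_{i\in J}\dd s_i\,e_{ia}.$$
Since $\sum_{i\in J}\dd s_i=0$, we have $(U_a)_J\in\Omega_J\otimes_kK'_J$. The elements $y_a$ and $D\eta_a$ are cocycles of degree zero. Expanding $f(y-D\eta)$ therefore gives
$$f(U)=f(y)+D\zeta,\qquad\zeta=\sum_a\eta_a\,g_a(y,D\eta),$$
for some polynomials $g_a$ over $k$.

Each component of $\eta_a$ or $D\eta_a$ is a sum of terms $s_i\otimes\kappa$ and $\dd s_i\otimes\kappa$ with $\kappa\in F^1K_J$. The filtration is multiplicative, so a product of $t$ or more such terms vanishes modulo $F^t$. Thus $f(U)$, $f(y)$ and $\zeta$ define elements of $\overline\Theta$. As $\int f(y)=[f]$, the cocycles $[f]$ and $\int f(U)$ are cohomologous in $C/F^tC$.

\smallskip
\emph{Step 3: its coefficients.} If $J=\{i\}$, then $f(U)_J=f(x_i)=0$. Suppose that $|J|=j\geqslant2$, and fix $i_0\in J$. Since $(\dd s_i)^2=0$, the part of $f(U)_J$ of top form degree is
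$$(-1)^{j-1}\sum_{(a_i)}\Big(\prod_{i}\frac{\partial}{\partial y_{a_i}}\,f\Big)\Big(\sum_{l\in J}s_lx_l\Big)\ \prod_{i}\dd s_i\,(e_{ia_i}-e_{i_0a_i}),$$
where $i$ runs over $J\setminus\{i_0\}$ and $1\leqslant a_i\leqslant N$. The derivatives that occur lie in $I^{(\nu)}$ with $\nu=m-j+1\geqslant1$, and
$$\frac{j\nu}{j-1}=\frac{jm}{j-1}-j\geqslant\frac{nm}{n-1}-j>t-j.$$
By Lemma \ref{simplex}, the coefficients $c_\beta$ attached to these derivatives are integral over $\Delta_J^{t-j+1}$. The terms with $|\beta|+j-1\geqslant t$ vanish modulo $F^t$, and integrating the others produces $k$-linear combinations of the $c_\beta$. Hence $\int f(U)$ is the image of an element $\tilde r\in(C')^0$ such that, for every $J$, the coefficients of $\tilde r_J$ are integral over $\Delta_J^{t-|J|+1}$.

By Lemma \ref{filtered}, there is a cocycle $r\in(C')^0$ that is cohomologous to $[f]$ in $C$. By the same lemma, $r$ and $\tilde r$ define the same class in $H^0(C'/F^tC')$. After changing $r$ by a coboundary, we may assume that $r-\tilde r\in F^tC'$. Now Lemma \ref{skoda} applies to $r$. Therefore $[f]$ is a coboundary, and $f\in I^n$ by Lemma \ref{membership}.
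\end{proof}

Theorems \ref{DB} and \ref{dimension} together prove Theorem \ref{mainA}. Both exponents are attained by the monomial star configurations, which were used in \cite{GH} to show that \eqref{harbourne} is sharp.

\begin{example}[Sharpness]\label{sharp}
Fix $h\geqslant1$, $d\geqslant0$ and $n\geqslant2$. Let $I\subseteq k[y_1,\dots,y_{h+d}]$ be the intersection of all the ideals generated by $h$ of the variables. It is generated by the squarefree monomials of degree $d+1$, so $I^n$ has no nonzero element of degree less than $(d+1)n$. The quotient has dimension $d$, and is Du Bois or F-pure according to the characteristic.

If $d\geqslant(h-1)(n-1)$, then $(y_1\cdots y_{h+d})^{n-1}$ has degree less than $(d+1)n$. It shows that
$$I^{(h(n-1))}\nsubseteq I^n.$$
If $h\geqslant(d+1)(n-1)$, take a product of $(d+1)n-1$ distinct variables. Each minimal prime of $I$ omits only $d$ variables, so this product shows that
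$$I^{((d+1)(n-1))}\nsubseteq I^n.$$
For $n=2$, every pair $(h,d)$ falls into one of these two cases.
\end{example}

\begin{example}[Surfaces]\label{surfaces}
Let $R/I$ be a rational surface singularity in characteristic $0$, of any embedding dimension. Theorem \ref{dimension} gives $I^{(3n-2)}\subseteq I^n$ for all $n$. Such a ring is $\mathbb Q$-Gorenstein, so by \cite{HW} it can have dense F-pure type only if it is log canonical. There are many rational surface singularities that are not log canonical. They lie outside the scope of \cite{GH} even if the weak ordinarity conjecture holds.
\end{example}

\begin{remark}
Three questions are not settled here. We do not know whether \eqref{harbourne} holds for all F-injective quotients in characteristic $p$; the proof of Theorem \ref{DB} depends on local vanishing, which can fail there. We do not know whether the condition $p\geqslant(d+1)n$ in Theorem \ref{dimension} is needed; we use it only to integrate. Finally, we do not know whether the coefficient $h-1$ in Theorem \ref{rational} is optimal for $h\geqslant4$.
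\end{remark}

\end{document}
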